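\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{A short proof of an 8-flow theorem for signed graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the following theorem of Luo,
M\'a\v cajov\'a, \v Skoviera, and Zhang: if a graph has a nowhere-zero
$4$-flow, then every flow-admissible signed graph on it has a nowhere-zero
$8$-flow. Euler tours provide edge values that satisfy the flow condition at
all vertices but at most one, and a single augmentation repairs that vertex.
No reduction to cubic graphs and no earlier theorem on signed flows is needed.
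\end{abstract}

\section{Introduction}

Tutte \cite{Tutte} developed nowhere-zero flows as the dual counterpart of
colorings of plane graphs. On nonorientable surfaces the same duality leads to
flows on signed graphs, whose systematic study goes back to
Bouchet~\cite{Bouchet}.

Bouchet's conjecture asserts that a signed graph with any nowhere-zero integer
flow has a nowhere-zero $6$-flow. His own bound of $216$ was lowered to $30$
by Z\'yka \cite{Zyka}, to $11$ by DeVos et al.\ \cite{DLLLZZ}, to $9$ by Han
et al.\ \cite{HLLZ}, and very recently to $8$ by Echeverr\'ia and
Henderschedt~\cite{EH}.

Much work concerns special classes, among them eulerian signed graphs
\cite{MS}, signed graphs without long barbells \cite{LLSSZ}, and
$3$-edge-connected signed graphs \cite{DNS}. Li et al.\ \cite{LLLZZ} obtained
the bound $10$ for $3$-edge-colorable cubic graphs and the bound $8$ for
hamiltonian graphs. Both results are contained in the following theorem, which
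is the subject of this paper.

\begin{theorem}\label{th:main}
{\rm (Luo, M\'a\v cajov\'a, \v Skoviera, and Zhang \cite{LMSZ})}
If a graph $G$ has a nowhere-zero $4$-flow, then every flow-admissible signed
graph $(G,\sigma)$ has a nowhere-zero $8$-flow.
\end{theorem}

Three familiar classes satisfy the hypothesis, the planar one by the $4$-color
theorem.

\begin{corollary}
{\rm (\cite{LMSZ})} The conclusion of Theorem~\ref{th:main} holds for all
$3$-edge-colorable cubic graphs, all bridgeless planar graphs, and all
hamiltonian graphs.
\end{corollary}

The proof in \cite{LMSZ} first reduces the theorem to cubic graphs. It then
treats six subcases, using a contraction lemma and four lemmas from
\cite{CLLZ, LLLZZ, XZ}. Theorem~\ref{th:main} also follows from the general
result of \cite{EH}, whose proof rests on the $\Z_2\times\Z_3$-flow theorem of
\cite{DLLLZZ} and on Tutte's factor theorem.

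Our proof works in $G$ itself and has two cases. The first is the easy case of
\cite{LLLZZ, LMSZ}, and the parity argument and the linear combination used
there are taken from those papers. Our contribution is the second case, which
replaces the rest of the analysis. We form the same linear combination, allow
it to violate the flow condition at one well-chosen vertex, and correct the
error by raising some values by at most~$2$. The origins of the individual
tools are indicated in Section~\ref{sec:lemmas}.

\section{Terminology and notation}

All graphs are finite, and loops and parallel edges are allowed. For
$X\subseteq V(G)$, we write $G[X]$ for the subgraph induced by $X$ and
$\delta(X)$ for the set of edges with exactly one end in $X$. The indicator
function of a vertex, an edge, or the edge set of a path $P$ is written
$\one_v$, $\one_e$, or $\one_P$, respectively. A set $S\subseteq E(G)$ is
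\emph{even} if all degrees in the graph $(V(G),S)$ are even. Every even set is
an edge-disjoint union of circuits, and the symmetric difference of two even
sets is even.

In a \emph{signed graph} $(G,\sigma)$, each edge $e$ has a sign
$\sigma(e)=\pm1$ and is accordingly \emph{positive} or \emph{negative}.
Unsigned graphs are regarded as having only positive edges. For
$S\subseteq E(G)$ put $\sigma(S)=\prod_{e\in S}\sigma(e)$. A subgraph is
\emph{balanced} if $\sigma(E(C))=1$ for each of its circuits $C$, and
\emph{unbalanced} otherwise.

Each edge $e$ has two half-edges $h$ and $h'$, one at each end. An
\emph{orientation} $\tau$ gives them values $\pm1$ with
$\tau(h)\tau(h')=-\sigma(e)$. A half-edge \emph{points out} of its vertex if
its value is $1$, and \emph{points in} otherwise. Thus a positive edge is
directed in the usual sense, while the two halves of a negative edge both
point out or both point in. Given $\tau$, the \emph{boundary} of
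$f\colon E(G)\to\Z$ is defined by
\[
 \partial f(u)=\sum_{h\text{ at }u}\tau(h)f(e_h)\qquad(u\in V(G)),
\]
where $e_h$ is the edge containing $h$. We call $f$ a \emph{flow} if
$\partial f=0$, and a \emph{nowhere-zero $k$-flow} if moreover
$1\le|f(e)|\le k-1$ for all $e$. A signed graph is \emph{flow-admissible} if
it has a nowhere-zero $k$-flow for some $k$.

Reversing both halves of an edge $e$ and negating $f(e)$ does not change
$\partial f$, so the choice of orientation is immaterial. \emph{Switching} at
a vertex $u$ reverses all half-edges at $u$, and hence changes the sign of
every non-loop edge at $u$. It negates $\partial f(u)$ and leaves the rest of
the boundary unchanged. It therefore preserves flows, and it also preserves
the balance of every subgraph. A balanced signed graph can be switched so that
all edges become positive~\cite{Harary}.

Flow-admissibility enters the proof only through the following well-known
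observation.

\begin{proposition}\label{pr:adm}
{\rm (Bouchet \cite{Bouchet})} If $(G,\sigma)$ is flow-admissible and
unbalanced, then $G-e$ is unbalanced for every edge $e$.
\end{proposition}

\begin{proof}
Otherwise we can switch so that $e$ is the only negative edge. Every flow $f$
then satisfies $0=\sum_u\partial f(u)=\pm2f(e)$, so no flow is nowhere-zero.
\end{proof}

\section{Lemmas}\label{sec:lemmas}

Our first lemma turns an even set into a function that is a flow except
possibly at one prescribed vertex. For $\sigma(S)=1$ it is a theorem of Cheng
et al.\ \cite{CLLZ}. We prove it by applying the standard Euler tour argument
(see \cite{MS, XZ}) after doubling some edges.

\begin{lemma}\label{le:euler}
Let $(G,\sigma)$ be a connected signed graph, $S$ an even set, and $v$ a
vertex. Then there is a function $f\colon E(G)\to\Z$ with values $\pm1$ on $S$
and values in $\{0,\pm2\}$ outside $S$ such that
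$\partial f=(\sigma(S)-1)\one_v$.
\end{lemma}

\begin{proof}
Replace each edge outside $S$ by two copies with the same sign and
orientation. The new graph is connected and has even degrees, so it has an
Euler tour $e_1e_2\dots e_m$ from $v$ to $v$. Put
$s_i=\sigma(e_1)\cdots\sigma(e_i)$. Then $s_0=1$ and $s_m=\sigma(S)$.

Give $e_i$ the value $\pm1$ for which the half-edge traversed first
contributes $-s_{i-1}$ to the boundary. The other half of $e_i$ then
contributes $\sigma(e_i)s_{i-1}=s_i$, which for $i<m$ cancels the contribution
of the first half of $e_{i+1}$. All that remains is $s_m-s_0=\sigma(S)-1$
at~$v$. To obtain $f$, give each edge outside $S$ the sum of the values of its
two copies.
\end{proof}

The next lemma selects the exceptional vertex by a standard uncrossing
argument. Call a set $X\subseteq V(G)$ \emph{thin} if $G[X]$ is balanced and
$|\delta(X)|\le2$.

\begin{lemma}\label{le:root}
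Every connected, flow-admissible, unbalanced signed graph has a vertex that
lies in no thin set.
\end{lemma}

\begin{proof}
Suppose not, and cover $V(G)$ by thin sets whose total size is as small as
possible. For any two members $X$ and $Y$ of the cover, comparing the
contributions of each edge gives
\[
 |\delta(X\setminus Y)|+|\delta(Y\setminus X)|\le|\delta(X)|+|\delta(Y)|\le4.
\]
So one of the two differences, say $X\setminus Y$, is thin and could replace
$X$ in the cover. By minimality, $X\cap Y=\emptyset$. Hence the cover is a
partition.

Shrink each part to a vertex, discarding the edges inside it. The result is
connected and has maximum degree at most $2$, so it is a path or a circuit.
Thus, after deleting at most one edge of $G$, all remaining edges between
different parts are bridges. Every remaining circuit then lies within one part
and is balanced. This contradicts Proposition~\ref{pr:adm}.
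\end{proof}

We now show that an error of $2$ at such a vertex can be repaired. The
subgraph along which we augment is a directed \emph{tadpole}. Tadpoles, and
the method of finding one by switching the vertices reachable from a given
vertex, were used by Lu et al.\ \cite[Section~3.2]{LLSSZ} to convert modular
flows into integer flows.

\begin{lemma}\label{le:repair}
Let $(G,\sigma)$ be connected, flow-admissible, and unbalanced, and let $v$ be
a vertex that lies in no thin set. If some function
$g\colon E(G)\to\{\pm1,\dots,\pm k\}$ satisfies $\partial g=-2\cdot\one_v$,
then $(G,\sigma)$ has a nowhere-zero $(k+3)$-flow.
\end{lemma}

\begin{proof}
By reversing edges we may assume that $1\le g\le k$. Switching at vertices
other than $v$ preserves all the hypotheses. Choose such a switching and a
tree $T$ containing $v$ so that all edges of $T$ are positive and directed
away from $v$, and so that $X=V(T)$ is as large as possible. Let $N$ be the
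set of negative edges of $G[X]$.

If $xy$ is an edge with $x\in X$ and $y\notin X$, then its half-edge at $x$
points in. Indeed, otherwise we could make $xy$ positive, by switching at $y$
if necessary, and add it to $T$.

We claim that the halves of some edge of $N$ point out. Suppose not, and sum
$\partial g$ over $X$. The positive edges of $G[X]$ contribute $0$, so
\[
 2=-\sum_{u\in X}\partial g(u)
  =\sum_{e\in\delta(X)}g(e)+2\sum_{e\in N}g(e)
  \ge|\delta(X)|+2|N|.
\]
Since $X$ contains $v$, it is not thin, and so $N\ne\emptyset$. Hence $|N|=1$
and $\delta(X)=\emptyset$. As $G$ is connected, it has exactly one negative
edge, contrary to Proposition~\ref{pr:adm}. This proves the claim.

Let $e=xy$ be an edge given by the claim (possibly $x=y$), and let $P$ and $Q$
be the paths in $T$ from $v$ to $x$ and to $y$. We have
\[
 \partial\one_P=\one_v-\one_x,\qquad
 \partial\one_Q=\one_v-\one_y,\qquad
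 \partial\one_e=\one_x+\one_y.
\]
Therefore $f=g+\one_P+\one_Q+\one_e$ is a flow. The negative edge $e$ is not
in $T$, so $1\le f\le k+2$.
\end{proof}

The last lemma is a classical fact about unsigned graphs. We include its proof
for completeness.

\begin{lemma}\label{le:cover}
{\rm (Tutte \cite{Tutte})} If a graph $G$ has a nowhere-zero $4$-flow, then
$E(G)$ is the union of two even sets.
\end{lemma}

\begin{proof}
The edges on which a flow is odd form an even set. Let $A$ be this set for a
nowhere-zero $4$-flow $\varphi$. Decompose $A$ into circuits and send one unit
around each of them, obtaining a flow $\psi$. Then $(\varphi-\psi)/2$ is an
integer flow with values $\pm1$ outside $A$. The edges on which it is odd form
an even set $B$ with $A\cup B=E(G)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Both hypotheses pass to components, so we may assume that $G$ is connected. By
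Lemma~\ref{le:cover}, there are even sets $A$ and $B$ with $A\cup B=E(G)$. Any
two of the even sets $A$, $B$, and $A\bigtriangleup B$ cover $E(G)$, and
$\sigma(A)\sigma(B)\sigma(A\bigtriangleup B)=1$. At least one of these three
signs is therefore $1$, and after renaming we may assume that $\sigma(A)=1$.

If $\sigma(B)=-1$ and $A$ contains an unbalanced circuit $C$, replace $B$ by
$B\bigtriangleup E(C)$. This set is even, has sign $1$, and still contains
$E(G)\setminus A$. Two cases remain.

\medskip\noindent
{\bf Case 1.} $\sigma(B)=1$.

Lemma~\ref{le:euler}, applied to $A$ and to $B$, gives flows $f_A$ and $f_B$.
Put $g=3f_A+f_B$. On $A$ we have $|3f_A|=3$ and $|f_B|\le2$, so
$1\le|g|\le5$. Outside $A$ we have $|3f_A|\in\{0,6\}$ and $|f_B|=1$, so
$|g|\in\{1,5,7\}$. Thus $g$ is a nowhere-zero $8$-flow.

\medskip\noindent
{\bf Case 2.} $\sigma(B)=-1$ and every circuit in $A$ is balanced.

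Decompose $A$ into circuits and apply Lemma~\ref{le:euler} to each circuit on
its own, with $S$ its whole edge set. Together these give a flow $f_A$ with
values $\pm1$ on $A$ and $0$ elsewhere.

Since $\sigma(B)=-1$, the even set $B$ contains an unbalanced circuit. By
Lemma~\ref{le:root}, some vertex $v$ lies in no thin set. Let $f_B$ be the
function given by Lemma~\ref{le:euler} for $B$ and $v$, and again put
$g=3f_A+f_B$. As before, $1\le|g|\le5$ on $A$, and now $|g|=1$ outside $A$.
Moreover, $\partial g=\partial f_B=-2\cdot\one_v$. Lemma~\ref{le:repair} with
$k=5$ yields a nowhere-zero $8$-flow.
\hfill$\Box$

\medskip\noindent
{\bf Remark.} The same lemmas, with $S=E(G)$ and $k=1$, reprove the theorem of
M\'a\v cajov\'a and \v Skoviera \cite{MS} that every flow-admissible signed
eulerian graph has a nowhere-zero $4$-flow.

\end{document}
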